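# Minimizing the Continuous Diameter of a Geometric Tree with a Shortcut in Linear Time

Claude

*Autonomous unpublished manuscript*

**Abstract**

We join two points along the edges of a geometric tree by a line segment so that the largest network distance between two points of the resulting network is as small as possible. De Carufel, Grimm, Maheshwari, Schirra, and Smid solve this problem in $O(n\log n)$ time for trees with $n$ straight-line edges in the plane. We give a deterministic algorithm that takes $O(n)$ time, which is optimal, in every fixed dimension. The same algorithm solves the discrete version of the problem in $O(n)$ time in any metric space. There, the best previous bound was $O(n\log n)$, even for paths. When the shortcut lengths need not obey the triangle inequality, we solve the discrete version in optimal $O(n^2)$ time and $O(n)$ space.

*Keywords:* Geometric Network, Augmentation, Continuous Diameter, Shortcut, Tree, Linear Time

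## 1. Introduction

Let $T$ be a tree with $n\ge2$ vertices and positive edge lengths. We regard each edge as a segment of its length, so that $T$ contains the points along its edges. We write $d_T(u,v)$ for the length of the path between two points $u,v\in T$. The tree is *geometric* when its edges are curves in a Euclidean space and their lengths are arc lengths. Crossings of edges are not vertices.

A *shortcut* $pq$ is a new edge of length $|pq|\ge 0$ between two points $p,q\in T$. It meets $T$ only at its endpoints, and we denote the augmented tree by $T+pq$. We allow the degenerate shortcut $pp$, which leaves $T$ unchanged. We consider two independent choices.

- The *sites*, i.e., the permitted endpoints of a shortcut, are either all points of $T$ or only its vertices.
- The diameter $\operatorname{diam}(T+pq)$ is either *continuous*, i.e., the largest distance between two points of $T+pq$, including the points on the shortcut, or *discrete*, i.e., the largest distance in $T+pq$ between two vertices of $T$.

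A shortcut is *useful* if it reduces the diameter and *optimal* if it minimizes the diameter. The shortcut lengths are *metric* if $|\cdot|$ is symmetric, obeys the triangle inequality on the sites, and satisfies $|pq|\le d_T(p,q)$. Euclidean distances between the points of a geometric tree are metric.

*Our Contributions.* All our algorithms are deterministic.

1. We find a shortcut that minimizes the continuous diameter of a geometric tree with straight-line edges in $\mathbb R^d$ in $O(dn)$ time, which is linear in the size of the input. All points of the tree are sites.
2. For vertex sites and arbitrary metric lengths, we minimize the discrete or the continuous diameter in $O(n)$ time.
3. For vertex sites and arbitrary lengths, we minimize the discrete diameter in $O(n^2)$ time and $O(n)$ space.

Our model of computation is the real RAM with square roots. In the second and third results, an oracle reports $|pq|$ in constant time and square roots are not needed.

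### 1.1. Related Work

In the *geometric and continuous setting*, De Carufel et al. [1] find an optimal shortcut for a tree with straight-line edges in the plane in $O(n\log n)$ time. They slide the shortcut along the tree and process the changes among the diametral paths. Linear time was known for paths [2]. A different model, in which crossings with the shortcut become vertices, is studied by Garijo et al. [3].

In the *metric and discrete setting*, Große et al. [4] obtain $O(n\log^3 n)$ time for paths and $O(n^2\log n)$ time for trees. Wang [5] improves the bound for paths to $O(n\log n)$. (The $O(n)$ bound attributed to Wang in [1] is his bound for the decision problem.) Bilò [6] obtains $O(n\log n)$ time for trees and asks whether $o(n\log n)$ is possible. These are still the best bounds listed by Bilò et al. [7], who study multiple shortcuts. For the related problem of minimizing the radius of a path, linear time is known [8].

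For *arbitrary lengths*, Oh and Ahn [9] give an $O(n^2\log^3n)$-time algorithm and observe that $\Omega(n^2)$ time is necessary. The best previous bounds are $O(n^2)$ time with $O(n\log n)$ space [6] (see [7]) and $O(n^2\log n)$ time with $O(n)$ space [10].

We use several ideas from these works. The restriction to a diametral path and the decomposition of the diameter into four monotone parts go back to Große et al. [4]. De Carufel et al. [1] develop both for the continuous setting, including the principle that each part blocks one direction of movement. For the discrete diameter and vertex sites on a diametral path, our Theorem 2 is essentially the test in the decision algorithms of Wang [5] and Bilò [6]. Removing dominated sub-trees and projecting shortcuts onto a diametral path appear in [6, 10]. Lemma 5 is related to [1, Theorem 12]. Our matrix searches are variants of the classical saddleback search; see Bird [11].

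### 1.2. Structure and Results

In Section 2, we show that a shortcut achieves diameter at most $\lambda$ if and only if it satisfies four inequalities. Three of them have right-hand sides with $O(n)$ pieces as functions of $\lambda$. The fourth involves all pairs of sub-trees, and it is the main obstacle to linear time.

In Section 3, we replace the fourth inequality by a stronger one with $O(n)$ pieces, and we locate the shortcuts for which this makes a difference. Section 4 prepares the algorithm and Section 5 presents its three phases. Phase I solves the strengthened problem. Phase II shows that the remaining candidates form a monotone chain, and traces it while decreasing $\lambda$. Phase III increases $\lambda$ along this chain while sweeping once through the pairs of sub-trees. No phase sorts or calls a decision algorithm repeatedly. Section 6 treats arbitrary lengths.

## 2. Usefulness

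In this section, shortcut lengths are arbitrary non-negative numbers. Fix a longest path $P$ in $T$, with endpoints $x$ and $y$ and length $L$. Both diameters of $T$ equal $L$. We identify each point of $P$ with its distance from $x$, so that $P=[0,L]$.

The *foot* $t(v)$ of a point $v\in T$ is the closest point of $P$, and the *height* of $v$ is $h(v)=d_T(v,t(v))$. Let $H$ be the largest height. We associate with $v$ the interval $[a(v),b(v)]$, where

$$a(v)=t(v)-h(v),\qquad b(v)=t(v)+h(v).$$

Since $d_T(x,v)=b(v)$ and $d_T(v,y)=L-a(v)$, this interval lies in $[0,L]$. The following facts are immediate.

- (F1) If $t(u)\le t(v)$, then $d_T(u,v)\le b(v)-a(u)$, with equality if $t(u)<t(v)$.
- (F2) For $p\in P$, we have $d_T(v,p)=\max\{p-a(v),\,b(v)-p\}$.
- (F3) We have $b(v)\le 2t(v)$ and $a(v)\ge 2t(v)-L$.

Let $[a_1,b_1],\dots,[a_k,b_k]$ be the distinct inclusion-maximal intervals among those of the vertices, ordered so that

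$$0=a_1<\dots<a_k,\qquad b_1<\dots<b_k=L .$$

For the discrete diameter and $0\le\lambda<L$, we define

$$\begin{aligned}
\alpha(\lambda)&=\min\{a_j : b_j>\lambda\},\\
\beta(\lambda)&=\max\{b_i : a_i<L-\lambda\},\\
\gamma(\lambda)&=\min\{a_j-b_i : b_j-a_i>\lambda\},
\end{aligned}$$

where $i$ and $j$ range independently over $1,\dots,k$. These sets are not empty. For the continuous diameter, we insert the *additional terms* $\lambda$, $L-\lambda$, and $\lambda-2H$ into the first, second, and third set, respectively. In both cases, $\alpha$, $-\beta$, and $\gamma$ are non-decreasing and right-continuous.

**Lemma 1** *Let $0\le\lambda<L$, and let $u,v\in T$ satisfy $b(v)-a(u)>\lambda$. For the discrete diameter, assume that $u$ and $v$ are vertices. Then $a(v)\ge\alpha(\lambda)$, $b(u)\le\beta(\lambda)$, and $a(v)-b(u)\ge\gamma(\lambda)$.*

PROOF. We have $b(v)>\lambda$ and $a(u)<L-\lambda$. The interval of a vertex, or of a point outside $P$, is contained in one of the $k$ maximal intervals. For such points, the claims follow from the definitions.

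Any other point has height zero, and it occurs only for the continuous diameter. If $h(v)=0$, then $a(v)>\lambda\ge\alpha(\lambda)$. If $h(u)=0$, then $b(u)<L-\lambda\le\beta(\lambda)$. If at least one of the heights is zero, then

$$a(v)-b(u)=b(v)-a(u)-2h(u)-2h(v)>\lambda-2H\ge\gamma(\lambda).\qquad\square$$

**Theorem 2** *Let $p'q'$ be a shortcut whose endpoints have the feet $p\le q$, and let $\ell=h(p')+|p'q'|+h(q')$. For $0\le\lambda<L$, we have $\operatorname{diam}(T+p'q')\le\lambda$ if and only if*

$$\ell+p-q\le\lambda-L,\tag{1}$$

$$\ell+p+q\le\lambda+\alpha(\lambda),\tag{2}$$

$$\ell-p-q\le\lambda-L-\beta(\lambda),\tag{3}$$

$$\ell-p+q\le\lambda+\gamma(\lambda).\tag{4}$$

PROOF. We omit the argument $\lambda$. Note that (1) implies $p+\ell<q$. In that case, the cycle of $T+p'q'$ contains $[p,q]$ and has length $K=\ell-p+q$.

Suppose that (1)–(4) hold. Let $u,v\in T$ with $t(u)\le t(v)$, where $u$ and $v$ are vertices if the diameter is discrete. If $b(v)-a(u)\le\lambda$, then $d_T(u,v)\le\lambda$ by (F1). Otherwise, Lemma 1 applies. The augmented tree contains a path of length $\ell$ from $p$ to $q$. By (F2), the distance between $u$ and $v$ is therefore at most

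$$\max\{p,\;b(u)-p\}+\ell+\max\{L-q,\;q-a(v)\}.$$

By Lemma 1, the four sums in this expression are at most $\lambda$ due to (1), (2), (3), and (4).

For the continuous diameter, we also consider the points on the shortcut, all of which lie on the cycle. Every point is within distance $\max\{p,L-q,H\}$ of the cycle. With the additional terms, (2), (3), and (4) imply

$$p+K/2\le\lambda,\qquad L-q+K/2\le\lambda,\qquad H+K/2\le\lambda.\tag{5}$$

Hence, every point is within distance $\lambda$ of every point on the cycle.

Conversely, suppose that $\operatorname{diam}(T+p'q')\le\lambda$. The distance from $u$ to $v$ is the minimum of $d_T(u,v)$, the *forward* length $d_T(u,p')+|p'q'|+d_T(q',v)$, and the *backward* length $d_T(u,q')+|p'q'|+d_T(p',v)$. We proceed in five steps.

1. *Inequality (1).* From $x$ to $y$, the distance in $T$ is $L$ and the backward length is $q+\ell+L-p\ge L$. Thus, the forward length $p+\ell+L-q$ is at most $\lambda$.

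2. *The additional terms.* For the continuous diameter, we verify (5), which is equivalent to (2)–(4) for the additional terms. The points $x$ and $y$ have distances $p+K/2$ and $L-q+K/2$ from their farthest points on the cycle. Let $w$ be a vertex of height $H$. If $p<t(w)<q$, then $w$ has distance $H+K/2$ from some point on the cycle. Otherwise, $H\le\max\{p,L-q\}$. This proves (5).

3. *Inequalities (2) and (3).* Let $v$ be a vertex with $b(v)>\lambda$. We show that $\ell+p+q\le\lambda+a(v)$. If $t(v)\ge q$, then $2q-L\le a(v)$ by (F3), and the claim follows from (1).

   Let $t(v)<q$. We have $d_T(x,p')\le p+\ell<q\le d_T(x,q')$. The backward length from $x$ to $v$ is thus at least $d_T(x,p')+d_T(p',v)\ge d_T(x,v)>\lambda$. So the forward length $p+\ell+q-a(v)$ is at most $\lambda$. This proves (2), and reversing $P$ proves (3).

4. *We have $2H\le\lambda$.* Otherwise, we apply Lemma 1 with $u=v$ a vertex of height $H$ and obtain $\alpha-\beta\le-2H$. The sum of (2) and (3) then yields $L+2H\le2\lambda$, although both $L$ and $2H$ exceed $\lambda$.

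5. *Inequality (4).* Let $u$ and $v$ be vertices with $b(v)-a(u)>\lambda$. We show that $K\le\lambda+a(v)-b(u)$. If $t(u)\le p$, then $b(u)\le2p$ by (F3), and the claim follows from (2) and Lemma 1. If $t(v)\ge q$, then $a(v)\ge2q-L$, and the claim follows from (3) and Lemma 1.

   Assume that $t(u)>p$ and $t(v)<q$. If $t(u)\ge t(v)$, then $b(v)-a(u)\le2H\le\lambda$, which is impossible. Hence, $p<t(u)<t(v)<q$ and $d_T(u,v)>\lambda$ by (F1). The backward length is at least $h(u)+q-t(u)+h(v)+t(v)-p\ge d_T(u,v)$. So the forward length $K+b(u)-a(v)$ is at most $\lambda$. □

## 3. Optimal Shortcuts

In Sections 3 to 5, the shortcut lengths are metric.

**Corollary 3** *For every shortcut, there is a shortcut between two sites on $P$ whose diameter is no larger.*

PROOF. If $p'q'$ is not useful, then we take $xx$. Otherwise, we take the feet $p$ and $q$, which are sites. Since $|pq|\le h(p')+|p'q'|+h(q')$, the claim follows from Theorem 2. □

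A *position* is a pair $z=(p,q)$ of sites on $P$. From now on, $\ell=|pq|$, and $g_1(z),\dots,g_4(z)$ denote the left-hand sides of (1)–(4). We permit $p>q$, as such positions violate (1) anyway. A value $\lambda\in[0,L)$ is *feasible* if some position satisfies (1)–(4) for it. We seek the least feasible value. If there is none, then $xx$ is optimal.

**Lemma 4** *In each of the coordinates $p$ and $q$, the function $g_e$ is non-decreasing if that coordinate appears with a plus sign, and non-increasing if it appears with a minus sign.*

PROOF. Moving one endpoint by a distance $\delta$ along $P$ changes $\ell$ by at most $\delta$. □

Let $\gamma_0=\alpha-\beta$ for the discrete diameter, and let $\gamma_0(\lambda)=\min\{\alpha(\lambda)-\beta(\lambda),\,\lambda-2H\}$ for the continuous diameter. This function is non-decreasing. If $b_j-a_i>\lambda$, then $a_j-b_i\ge\alpha(\lambda)-\beta(\lambda)$ by Lemma 1. Hence, $\gamma_0\le\gamma$, and the inequality

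$$\ell-p+q\le\lambda+\gamma_0(\lambda)\tag{4$'$}$$

implies (4). The two inequalities differ only for shortcuts that reach far outwards.

**Lemma 5** *Let $(p,q)$ be a position, and let $0\le\lambda<L$.*

*(a) If (2), (3), and (4) hold, but (4′) fails, then $2p<\beta(\lambda)$ and $2q>L+\alpha(\lambda)$.*

*(b) If $2q\ge L+\alpha(\lambda)$, then (2) implies (1).*

PROOF. For (a), the term $\lambda-2H$ cannot cause the failure of (4′), since it also occurs in (4). Thus, $g_4>\lambda+\alpha-\beta$. Now $g_4+2p=g_2\le\lambda+\alpha$ gives $2p<\beta$, and $g_4-2q=g_3\le\lambda-L-\beta$ gives $2q>L+\alpha$. For (b), we have $g_1=g_2-2q\le\lambda-L$. □

## 4. Preparations for the Algorithm

### 4.1. Simplifying the Tree

**Lemma 6** *In $O(n)$ time, we can compute the intervals $[a_i,b_i]$ and an ordered partition of $[0,L)$ into $O(n)$ half-open slabs $[\mu,\mu')$, together with affine functions that agree with $\alpha$, $\beta$, and $\gamma_0$ on each slab. For a given $\lambda$, we can compute $\gamma(\lambda)$ in $O(n)$ time.*

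PROOF. A constant number of traversals of $T$ yields $P$ and the feet and heights of all vertices. For each vertex of $P$, we keep the longest interval centered there. We scan these intervals by increasing center and maintain the maximal ones on a stack.

An earlier interval is contained in the current one exactly when its left endpoint is at least the current left endpoint. Such intervals are on top of the stack, and we pop them. We then push the current interval, unless the top interval contains it. This yields the ordered list without sorting.

Set $b_0=0$ and $a_{k+1}=L$. Without the additional terms, $\alpha=a_j$ on $[b_{j-1},b_j)$ and $\beta=b_i$ on $[L-a_{i+1},L-a_i)$. We merge these two partitions. The additional terms split each part into $O(1)$ slabs.

Finally, for fixed $\lambda$, the least $j$ with $b_j-a_i>\lambda$ is non-decreasing in $i$. One scan with two indices therefore yields $\gamma(\lambda)$. □

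### 4.2. Cells

Let $I_1,\dots,I_m$ be the *pieces* of $P$, ordered from $x$ to $y$. These are the closed edges of $P$ if all points are sites, and the vertices of $P$ otherwise. A *cell* is a set $I\times J$ of positions, where $I$ and $J$ are pieces or closed sub-intervals of pieces.

A *cell program* consists of a cell, a closed interval of values $\lambda$, and at most four inequalities $g_e(z)\le f_e(\lambda)$ with affine functions $f_e$. Solving it means finding the least $\lambda$ in the interval for which some position $z$ in the cell satisfies these inequalities, together with $z$, or reporting that there is none.

**Lemma 7** *A cell program can be solved in $O(1)$ time for vertex sites, and in $O(d)$ time for straight-line edges in $\mathbb R^d$.*

PROOF. For vertex sites, the cell is a single position and the program is linear in $\lambda$.

For straight-line edges, $|pq|^2$ is a polynomial of degree at most two in $p$ and $q$, whose coefficients we compute in $O(d)$ time. We replace $\ell$ by a variable $w\in[0,L]$ and require $\varphi:=|pq|^2-w^2\le0$. All other constraints are linear. They define a polytope $\Pi$ in the coordinates $(\lambda,p,q,w)$. It suffices to find the lexicographically smallest point $\xi$ of the compact set $\Pi\cap\{\varphi\le0\}$, if this set is not empty.

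Let $A$ be the affine hull of the face of $\Pi$ that contains $\xi$ in its relative interior. Assume that $A$ is not a point. No line in $A$ through $\xi$ satisfies $\varphi\le0$ on both sides near $\xi$, because one side is lexicographically smaller. In particular, $\varphi(\xi)=0$.

Let $\pi$ be the first coordinate that is not constant on $A$, and let $D$ be the space of directions within $A$ that keep $\pi$ constant. Then $\nabla\varphi(\xi)\perp D$, since otherwise some direction within $A$ decreases both $\pi$ and $\varphi$. So $\xi$ lies in the affine space

$$A'=\{\zeta\in A:\nabla\varphi(\zeta)\perp D\}.$$

No non-zero direction of $D$ is parallel to $A'$, as $\varphi$ would vanish on the corresponding line through $\xi$. Since $D$ has codimension one among the directions of $A$, the space $A'$ is a point or a line. If it is a line, then $\varphi$ does not vanish identically on it, and $\xi$ is one of at most two zeros of $\varphi$ on $A'$.

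We try each of the $O(1)$ affine spaces obtained by turning some inequalities of $\Pi$ into equations. Each contributes at most two candidates, which we find by solving linear equations and at most one quadratic equation. We return the smallest candidate in $\Pi\cap\{\varphi\le0\}$. □

### 4.3. Blocking

Phases I and II each work with a fixed system $\Sigma$ of inequalities from (1), (2), (3), and (4′). They maintain a value $\Lambda\in[0,L]$ that never increases. A position is *improving* if it satisfies $\Sigma$ for some $\lambda\in[0,\Lambda)$. A phase stops at once if $\Lambda$ reaches zero.

To *examine* a cell means the following. If the cell contains an improving position, then we lower $\Lambda$ to the least value for which some position in the cell satisfies $\Sigma$, and we store this position. Otherwise, we do nothing. Afterwards, the cell contains no improving position.

**Lemma 8 (Blocking)** *Any sequence of $N$ examinations takes $O(N+n)$ cell programs and $O(N+n)$ additional time. Given a position $z$ that is not improving and its length $\ell$, we can find, in constant time, an inequality of $\Sigma$ that $z$ violates for every $\lambda<\Lambda$.*

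PROOF. We keep a pointer to the slab $[\mu,\mu')$ with $\mu<\Lambda\le\mu'$. To examine a cell, we solve the cell program for $\Sigma$ on $[\mu,\Lambda]$, using the affine functions of this slab. The right-hand sides are increasing in $\lambda$. Hence, the cell contains an improving position if and only if the program has a solution below $\Lambda$.

If so, we lower $\Lambda$ to this solution. If the new value is $\mu$, then we repeat with the preceding slab. Otherwise, we are done. Every repetition moves the pointer, so there are $O(n)$ repetitions overall.

For the second claim, let $\theta$ be the right-hand side of an inequality $g\le\theta$ of $\Sigma$, and let $\theta(\Lambda^-)$ be its left limit, which we read from the current slab. If $g(z)<\theta(\Lambda^-)$ for all these inequalities, then $z$ is improving. So some inequality has $g(z)\ge\theta(\Lambda^-)$. Since $\theta$ is strictly increasing, $z$ violates it for every $\lambda<\Lambda$. □

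We say that this inequality *blocks* $z=(p,q)$. By Lemma 4, none of the following positions $(\tilde p,\tilde q)$ is then improving, either now or later in the phase.

| Blocking inequality | Excluded positions |
|---|---|
| (1) | $\tilde p\ge p$ and $\tilde q\le q$ |
| (2) | $\tilde p\ge p$ and $\tilde q\ge q$ |
| (3) | $\tilde p\le p$ and $\tilde q\le q$ |
| (4′) | $\tilde p\le p$ and $\tilde q\ge q$ |

## 5. The Algorithm

In this section, a *step* is a cell program, an evaluation of $|pq|$, or a constant amount of other work.

### 5.1. Phase I: The Strengthened Problem

**Lemma 9** *In $O(n)$ steps, we can find a value $\lambda_0\in[0,L]$ and a shortcut of diameter at most $\lambda_0$ such that no position satisfies (1), (2), (3), and (4′) for any $\lambda<\lambda_0$.*

PROOF. Let $\Sigma$ consist of these four inequalities. We begin with $\Lambda=L$ and the shortcut $xx$. By Theorem 2, the stored shortcut always has diameter at most $\Lambda$. We arrange the cells $I_r\times I_s$ in a matrix with columns $r$ and rows $s$. A cell is *cleared* once we know that it contains no improving position. We clear all cells and let $\lambda_0$ be the final value of $\Lambda$.

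For $r,s<m$, the *probe* $(r,s)$ examines $I_r\times I_s$ and then finds an inequality that blocks the corner $(\max I_r,\max I_s)$. This clears a quadrant of the matrix. The quadrant consists of either the columns $\le r$ or the columns $>r$, and of either the rows $\le s$ or the rows $>s$. The probe is *low* if it clears cells in the rows $\le s$, and *high* otherwise.

We recursively clear a block with columns $r_1,\dots,r_2$ and $\rho$ rows $s_1,\dots,s_2$, starting with the whole matrix. If $r_1=r_2$, then we examine every cell of the block. Otherwise, we split the columns into two halves after $r=\lfloor(r_1+r_2)/2\rfloor$, and we find a row $s$ such that

- $s=s_1$ or the probe $(r,s-1)$ was low, and
- $s=s_2$ or the probe $(r,s)$ was high.

Bisection finds such a row with at most $\lceil\log_2\rho\rceil$ probes. It maintains a low index and a larger high index, initially the sentinels $s_1-1$ and $s_2$, until they are adjacent. This does not require the answers to be monotone.

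Now all rows below $s$ are cleared in one of the halves, and all rows above $s$ are cleared in one of the halves. The remaining rows of each half form a contiguous range that contains $s$. We recurse on these two blocks, which together have at most $\rho+1$ rows.

There are $m-1$ splits, so the blocks with one column have at most $2m-1$ cells in total. Splits occur only at depths $\delta$ with $2^\delta<m$. At such a depth, there are at most $2^\delta$ blocks with at most $2m$ rows in total. By $\lceil\log_2\rho\rceil\le2\sqrt\rho$ and the Cauchy–Schwarz inequality, these blocks use at most $2\sqrt{2^{\delta+1}m}$ probes. The sum over all depths is $O(m)$. The claim follows from Lemma 8. □

### 5.2. Phase II: Shifting Outwards

It remains to find the least feasible value below $\lambda_0$, if there is one. We may assume that $\lambda_0>0$. Using left limits, we set

$$p_0=\frac{\beta(\lambda_0^-)}2,\qquad q_0=\frac{L+\alpha(\lambda_0^-)}2 .$$

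Let $Q$ be the set of positions with $p\le p_0$ and $q\ge q_0$. For $0\le\lambda<\lambda_0$, let $R(\lambda)$ be the set of positions in $Q$ that satisfy (2) and (3). These sets are compact, and they grow with $\lambda$.

**Lemma 10** *Let $0\le\lambda<\lambda_0$.*

*(a) A position satisfies (1)–(4) if and only if it lies in $R(\lambda)$ and satisfies (4).*

*(b) If $R(\lambda)$ is not empty, then it contains a position $z(\lambda)$ that has both the largest first coordinate and the smallest second coordinate in $R(\lambda)$. This position minimizes $g_4$ on $R(\lambda)$.*

PROOF. (a) Suppose that $(p,q)$ satisfies (1)–(4) for $\lambda$. Then it does so for every $\lambda'\in[\lambda,\lambda_0)$. By Lemma 9, it violates (4′) for all these values. Lemma 5(a) gives $2p<\beta(\lambda')$ and $2q>L+\alpha(\lambda')$. Letting $\lambda'$ tend to $\lambda_0$ shows that $(p,q)\in Q$.

Conversely, every position in $R(\lambda)$ has $2q\ge2q_0\ge L+\alpha(\lambda)$. It therefore satisfies (1) by Lemma 5(b).

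(b) Let $(p_1,q_1)\in R(\lambda)$ have the largest first coordinate, and let $(p_2,q_2)\in R(\lambda)$ have the smallest second coordinate. By Lemma 4,

$$g_2(p_1,q_2)\le g_2(p_1,q_1),\qquad g_3(p_1,q_2)\le g_3(p_2,q_2).$$

So $z(\lambda)=(p_1,q_2)$ lies in $R(\lambda)$. It minimizes $g_4$, again by Lemma 4. □

As $\lambda$ decreases, both endpoints of $z(\lambda)$ move outwards, possibly with jumps. We record the cells that they visit.

**Lemma 11** *In $O(n)$ steps, we can find a value $\lambda_1\le\lambda_0$ such that $R(\lambda)$ is empty exactly for $\lambda<\lambda_1$, and an ordered partition of $[\lambda_1,\lambda_0)$ into $O(n)$ half-open ranges $[\nu,\nu')$. Each range lies in one slab and is labeled with a cell in $Q$ that contains $z(\lambda)$ for every $\lambda$ in the range.*

PROOF. Let $X_1,X_2,\dots$ be the non-empty intersections of the pieces with $[0,p_0]$, ordered towards $x$. Let $Y_1,Y_2,\dots$ be the non-empty intersections of the pieces with $[q_0,L]$, ordered towards $y$. We consider only positions in $Q$, and $\Sigma$ consists of (2) and (3).

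We begin with $\Lambda=\lambda_0$ and $r=s=1$. We maintain the invariant that every improving position lies in some cell $X_{r'}\times Y_{s'}$ with $r'\ge r$ and $s'\ge s$. In each round, we examine $X_r\times Y_s$ and then find an inequality that blocks the corner $(\min X_r,\max Y_s)$.

- If (2) blocks the corner, then no cell $X_r\times Y_{s'}$ with $s'>s$ contains an improving position. We increment $r$.
- If (3) blocks the corner, then no cell $X_{r'}\times Y_s$ with $r'>r$ contains an improving position. We increment $s$.

The examined cell contains no improving position either, so the invariant persists. After at most $2m$ rounds, one of the lists is exhausted or $\Lambda=0$. Then no improving position is left, and we let $\lambda_1=\Lambda$.

Suppose that the examination of $X_r\times Y_s$ lowers $\Lambda$ from $\nu'$ to $\nu$. Let $\lambda\in[\nu,\nu')$. The stored position lies in this cell and in $R(\nu)\subseteq R(\lambda)$. So $z(\lambda)=(p,q)$ exists, with $p\ge\min X_r$ and $q\le\max Y_s$. Moreover, $z(\lambda)$ was improving before the examination, so the invariant gives $p\le\max X_r$ and $q\ge\min Y_s$. Thus, $z(\lambda)\in X_r\times Y_s$, and we label $[\nu,\nu')$ with this cell.

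These intervals partition $[\lambda_1,\lambda_0)$. Merging them with the slabs yields the ranges. Lemma 8 bounds the number of steps. □

### 5.3. Phase III: Sweeping the Pairs

For $\lambda\in[\lambda_1,\lambda_0)$, let $\kappa(\lambda)=g_4(z(\lambda))$. This is the minimum of $g_4$ on $R(\lambda)$, so $\kappa$ is non-increasing. We say that a pair $(i,j)$ of indices is *satisfied* at $\lambda$ if

$$b_j-a_i\le\lambda\qquad\text{or}\qquad\kappa(\lambda)\le\lambda+a_j-b_i .$$

By Lemma 10 and the definition of $\gamma$, the value $\lambda$ is feasible if and only if all $k^2$ pairs are satisfied and, for the continuous diameter, $\kappa(\lambda)\le2\lambda-2H$. Each of these conditions remains true when $\lambda$ increases.

**Lemma 12** *In $O(n)$ steps, we can find the least feasible value below $\lambda_0$ and a corresponding shortcut, or determine that there is no such value.*

PROOF. We maintain a value $\Lambda$ that never decreases, initially $\lambda_1$. Given an affine function $f$ and a number $\mu$, the operation $\mathrm{Raise}(f,\mu)$ sets $\Lambda$ to the least $\lambda\ge\Lambda$ such that

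$$\lambda\ge\min\{\mu,\lambda_0\}\qquad\text{or}\qquad\kappa(\lambda)\le f(\lambda).$$

We implement it as follows. While $\Lambda<\min\{\mu,\lambda_0\}$, we consider the range that contains $\Lambda$, and we let $\nu$ be the minimum of $\mu$ and the right end of this range. By Lemma 11, a value $\lambda$ in this range satisfies $\kappa(\lambda)\le f(\lambda)$ if and only if the cell of the range contains a position that satisfies (2), (3), and $g_4\le f(\lambda)$. We solve this cell program on $[\Lambda,\nu]$. If it has a solution below $\nu$, then we move $\Lambda$ there and return. Otherwise, we set $\Lambda=\nu$.

Every program except the last one of a call moves $\Lambda$ into the next range. Thus, $N$ calls take $O(N+n)$ steps.

For the continuous diameter, we first call $\mathrm{Raise}(\lambda\mapsto2\lambda-2H,\ \lambda_0)$. For either diameter, we then set $i=j=1$ and repeat the following while $i,j\le k$ and $\Lambda<\lambda_0$.

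1. Call $\mathrm{Raise}(\lambda\mapsto\lambda+a_j-b_i,\ b_j-a_i)$.
2. If $b_j-a_i\le\Lambda$, then increment $j$. Otherwise, increment $i$.

There are at most $2k$ rounds. No value below $\lambda_1$ is feasible, and each call skips only values that violate a necessary condition. So no value below $\Lambda$ is ever feasible. If $\Lambda$ reaches $\lambda_0$, then we are done.

As long as $\Lambda<\lambda_0$, every pair $(i',j')$ with $i'<i$ or $j'<j$ is satisfied at $\Lambda$, for the following reason. If we increment $j$, then

$$b_j-a_{i'}\le b_j-a_i\le\Lambda\qquad\text{for all }i'\ge i.$$

If we increment $i$, then the preceding call ensured that

$$\kappa(\Lambda)\le\Lambda+a_j-b_i\le\Lambda+a_{j'}-b_i\qquad\text{for all }j'\ge j.$$

Hence, if the loop ends with $\Lambda<\lambda_0$, then all pairs are satisfied and $\Lambda$ is the least feasible value. We compute $\gamma(\Lambda)$ with Lemma 6. One more cell program, for (2)–(4) at $\lambda=\Lambda$ in the cell of the current range, yields a position. It satisfies (1)–(4) by Lemma 10(a). □

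**Theorem 13** *Let $T$ be a tree with $n$ vertices and metric shortcut lengths. For either choice of sites and either diameter, we can find an optimal shortcut with $O(n)$ cell programs, $O(n)$ evaluations of $|pq|$, and $O(n)$ additional time. In particular:*

*(a) For a geometric tree with straight-line edges in $\mathbb R^d$, we find a shortcut between two points along the edges that minimizes the continuous diameter in $O(dn)$ time. This is $O(n)$ time in the plane.*

*(b) For a tree in any metric space, we find an optimal shortcut between two vertices in $O(n)$ time.*

PROOF. We run the preprocessing of Lemma 6 and the three phases. If Phase III finds a feasible value below $\lambda_0$, then we return its shortcut. Otherwise, we return the shortcut from Phase I, whose diameter is at most $\lambda_0$. The result is optimal by Theorem 2 and Corollary 3. The bounds follow from Lemmas 7, 9, 11, and 12. □

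## 6. Arbitrary Shortcut Lengths

Without the triangle inequality, all $\binom n2$ shortcuts between vertices are candidates. Theorem 2 still applies, and it allows us to discard many candidates at once. We consider the discrete diameter, which never exceeds $L$.

Let $\theta_1,\dots,\theta_4$ be the right-hand sides of (1)–(4). For a number $g$, let $F_e(g)$ be the least $\lambda\in[0,L)$ with $g\le\theta_e(\lambda)$, or $L$ if there is none. The functions $F_e$ are non-decreasing. For each candidate, we obtain the left-hand sides $g_1,\dots,g_4$ in Theorem 2 in constant time from the feet and heights of its endpoints. Its diameter is $\max_eF_e(g_e)$.

We can evaluate each $F_e$ in $O(n)$ time. For $e\le3$, we scan the slabs. For $e=4$, we run the loop of Lemma 12 with the constant function $\kappa=g$, with $\lambda_1=0$, and with $\lambda_0=L$. Each call to Raise then takes constant time.

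**Lemma 14** *Given $B\ge5$ candidates, we can discard $\lfloor B/5\rfloor$ of them in $O(B+n)$ time without changing the smallest diameter among them.*

PROOF. For each $e$, we use linear-time selection [12] to find a set $S_e$ of $\lfloor B/5\rfloor$ candidates with the largest values of $g_e$. Let $\tilde g_e$ be the smallest of these values. Choose an index $e^*$ that maximizes $F_e(\tilde g_e)$, and let $\mu$ be this maximum.

Every candidate in $S_{e^*}$ has diameter at least $\mu$. Some candidate lies in none of the four sets. It satisfies $g_e\le\tilde g_e$ for all $e$, so its diameter is at most $\mu$. We may therefore discard $S_{e^*}$. □

**Theorem 15** *For a tree with $n$ vertices and arbitrary non-negative shortcut lengths, we can find a shortcut between two vertices that minimizes the discrete diameter in $O(n^2)$ time and $O(n)$ space.*

PROOF. We insert the candidates one by one into a list. Whenever the list holds $5n$ candidates, we discard $n$ of them in $O(n)$ time with Lemma 14. This happens $O(n)$ times. After the last insertion, $O(\log n)$ further applications of the lemma leave at most four candidates, whose diameters we evaluate. □

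## 7. Conclusion

One shortcut that minimizes the continuous diameter of a geometric tree with straight-line edges can be found in linear time. The same holds for the discrete diameter in any metric space.

De Carufel et al. [1] ask what is required of the edges for such algorithms to work. For arbitrary rectifiable edges of known lengths, Theorem 13 reduces the problem to $O(n)$ programs on two edges each, regardless of how often a sliding shortcut would switch between growing and shrinking. The cost of these programs depends on the representation of the curves, and we have bounded it only for line segments.

Our characterization relies on the augmented tree having a single cycle. It does not cover multiple shortcuts, or the model in which crossings become vertices.
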